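\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ct}{ct}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Lowest degree equations of higher secant varieties]{On the lowest degree equations of higher secant varieties \\ of triple Segre products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we answer, for all Segre products of three projective spaces, the question of Landsberg and Manivel of when the ideal of the $k$-secant variety is generated in degree $k+1$. If $a\le b\le c$ and $\sigma_k(\PP^{a-1}\times\PP^{b-1}\times\PP^{c-1})$ does not fill its ambient space, this happens exactly when $k\le 3$, or $a\le 2$, or $k>(a-1)(b-1)$. To prove it, we determine all equations of degree $k+1$, for every $k$ and every format. They are spanned by the minors of the flattenings and the Pfaffians of one family of skew-symmetric matrices.

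By the same method, we find all equations of degree $k+1$ for Grassmannians of $3$-planes, where we again answer the question completely, and for cubic Veronese varieties. We also answer it for Segre products of any number of equal factors when $k$ exceeds an absolute constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All vector spaces and varieties below are complex. Let $X\subset\PP(V^*)$ be a non-degenerate projective variety, so that $S^dV$ is the space of forms of degree $d$ on its ambient space. Its \emph{$k$-secant variety} $\sigma_k(X)$ is the closure of the set of points lying in the span of $k$ points of $X$. We call $\sigma_k(X)$ \emph{proper} if it differs from $\PP(V^*)$. For a Segre product, $\sigma_k(X)$ is the variety of tensors of border rank at most $k$.

No nonzero form of degree at most $k$ vanishes on $\sigma_k(X)$, and $I(\sigma_k(X))_{k+1}$ is a prolongation of the space of quadrics containing $X$ (see \cite{LM04,SS}). Landsberg and Manivel \cite[\S3, Question]{LM04} asked, for a rational homogeneous variety $X$:
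\begin{center}
\emph{When is the ideal of $\sigma_k(X)$ generated in degree $k+1$?}
\end{center}

We first consider $X=\PP^{a-1}\times\PP^{b-1}\times\PP^{c-1}$ with $a\le b\le c$. The ideal is known to be generated in degree $k+1$ when $k=2$ \cite{LM04}, when $k=3$ or $a=2$ \cite{LW07}, and when $k>(a-1)(b-1)$ \cite{CGG}. It is not so generated for Strassen's hypersurface $\sigma_4(\PP^2\times\PP^2\times\PP^2)$, which has degree $9$ \cite{St}. The space $I(\sigma_k(X))_{k+1}$ has been computed for small $k$ \cite{LM04,BO}, and some infinite families of modules in it are known \cite{LM08,BI}. As far as we know, it has not been determined in general.

Our main result says that the positive cases just listed are the only ones.

\begin{theorem}\label{thm:main}
Let $X=\PP^{a-1}\times\PP^{b-1}\times\PP^{c-1}$ with $a\le b\le c$, and suppose that $\sigma_k(X)$ is proper. The following are equivalent:
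\begin{enumerate}
\item[(i)] $I(\sigma_k(X))$ is generated in degree $k+1$;
\item[(ii)] $\sigma_k(X)$ is cut out set-theoretically by forms of degree $k+1$;
\item[(iii)] $k\le3$, or $a\le2$, or $k>(a-1)(b-1)$.
\end{enumerate}
\end{theorem}

The proof rests on a closed formula for the prolongation. Let $A,B,C$ have dimensions $a,b,c$, and put $V=A\otimes B\otimes C$ and $G=\GL(A)\times\GL(B)\times\GL(C)$. For a trilinear form $T\in V^*$ and $u=(\alpha,\beta,\gamma)\in A\oplus B\oplus C$, consider the skew-symmetric matrix
\begin{equation}\label{eq:M}
M_u(T)=\begin{bmatrix}
0&T(\cdot,\cdot,\gamma)&-T(\cdot,\beta,\cdot)\\
-T(\cdot,\cdot,\gamma)^t&0&T(\alpha,\cdot,\cdot)\\
T(\cdot,\beta,\cdot)^t&-T(\alpha,\cdot,\cdot)^t&0
\end{bmatrix}.
\end{equation}
Let $F_{k+1}\subset S^{k+1}V$ be the span of the $(k+1)$-minors of the three flattenings of $T$. Let $h(p)=(k+2-p,1^{p-1})$ be the hook partition of $k+1$ with $p$ rows. As usual, $S_\lambda A=0$ if $\lambda$ has more than $\dim A$ rows.

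\begin{theorem}\label{thm:eq}
For all $k\ge1$ and all $a,b,c$, the $G$-module $I(\sigma_k(X))_{k+1}$ is multiplicity free, and
\begin{equation}\label{eq:dec}
I(\sigma_k(X))_{k+1}=F_{k+1}\ \oplus\bigoplus_{\substack{p+q+r=2k+3\\ p,\,q,\,r\le k}}S_{h(p)}A\otimes S_{h(q)}B\otimes S_{h(r)}C .
\end{equation}
It is spanned by $F_{k+1}$ and the Pfaffians of the principal $(2k+2)\times(2k+2)$ submatrices of the matrices $M_u(T)$, for $u\in A\oplus B\oplus C$.
\end{theorem}

The summands with $p=3$ come from Strassen's commutation equations \cite{St,LM08}. Those with $p=q=r$ were used by B\"urgisser and Ikenmeyer \cite{BI} to bound the border rank of matrix multiplication. The main point of Theorem~\ref{thm:eq} is that the list is complete. Table~\ref{tab} displays the first cases for $k\times k\times k$ tensors, where $F_{k+1}=0$.

\begin{table}[ht]
\begin{tabular}{rlrl}
\hline\hline
$k$ & $(p,q,r)$ up to order & $\dim I(\sigma_k(X))_{k+1}$ & References\\
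\hline\hline
$3$ & $(3,3,3)$ & $27$ & \cite{St,LM04}\\
$4$ & $(3,4,4)$ & $1728$ & \cite{LM04,BO}\\
$5$ & $(3,5,5)$, $(4,4,5)$ & $94500$ & Theorem~\ref{thm:eq}\\
$6$ & $(3,6,6)$, $(4,5,6)$, $(5,5,5)$ & $5032800$ & Theorem~\ref{thm:eq}\\
\hline
\end{tabular}
\medskip
\caption{Equations of degree $k+1$ for $a=b=c=k$}\label{tab}
\end{table}

In particular, we obtain the exact range in which prolongation gives lower bounds for border rank.

\begin{corollary}\label{cor:range}
The variety $\sigma_k(\PP^{n-1}\times\PP^{n-1}\times\PP^{n-1})$ has a nonzero equation of degree $k+1$ if and only if $k\le 3(n-1)/2$.
\end{corollary}

We then turn to skew-symmetric and symmetric tensors of order three. Let $U$ have dimension $n$.

\begin{theorem}\label{thm:gr}
Let $X=\Gr(3,U^*)\subset\PP(\Lambda^3U^*)$. Then $I(\sigma_k(X))_{k+1}\simeq S_{(k+1,1^{2k+2})}U$ for all $k\ge1$. If $\sigma_k(X)$ is proper, its ideal is generated in degree $k+1$ if and only if $k\le2$.
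\end{theorem}

For cubic forms, the answer involves finite families $\Pi$ of $3$-element sets of positive integers. Such a family is \emph{intersecting} if any two members meet. It is \emph{shifted} if replacing an element of a member by a smaller positive integer outside that member always gives a member. For a shifted family, the numbers $\kappa_i=\#\{x\in\Pi\mid i\in x\}$ form a partition $\kappa(\Pi)$. We write $\lambda'$ for the conjugate of a partition $\lambda$.

\begin{theorem}\label{thm:cubic}
Let $X=v_3(\PP^{n-1})\subset\PP(S^3U^*)$ and $k\ge1$.
\begin{enumerate}
\item[(a)] $I(\sigma_k(X))_{k+1}\simeq\bigoplus_\Pi S_{\kappa(\Pi)'}U$, where $\Pi$ runs over the shifted intersecting families with $k+1$ members.
\item[(b)] If $n\ne6$, this space is nonzero exactly when $k\le3(n-1)/2$. If $n=6$, it is nonzero exactly when $k\le9$.
\item[(c)] If $k=7$ or $k\ge9$, and $\sigma_k(X)$ is proper, then $\sigma_k(X)$ is not cut out set-theoretically in degree $k+1$.
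\end{enumerate}
\end{theorem}

For $k\le4$ the ideal of $\sigma_k(v_3(\PP^{n-1}))$ is generated in degree $k+1$, by \cite{Kan} for $k=2$, \cite{LO} for $k=3$, and \cite{FH} for $k=4$. We do not decide the three remaining values $k=5,6,8$.

With more than three factors, our method yields an inequality in place of a formula.

\begin{theorem}\label{thm:many}
Let $X=\PP^{n_1-1}\times\dots\times\PP^{n_m-1}$. For each subset $J\subset\{1,\dots,m\}$, put $N_J=\min\{\prod_{s\in J}n_s,\prod_{s\notin J}n_s\}$.
\begin{enumerate}
\item[(a)] If $I(\sigma_k(X))_{k+1}\neq0$, then $k+1\le\bigl(\sum_JN_J\bigr)\big/\bigl(\sum_JN_J^{-1}\bigr)$.
\item[(b)] There is an absolute constant $k_0$ with the following property. If $k\ge k_0$, $m\ge3$, $n_1=\dots=n_m$, and $\sigma_k(X)$ is proper, then $\sigma_k(X)$ is not cut out set-theoretically in degree $k+1$.
\end{enumerate}
\end{theorem}

\begin{remark}
For tensors of order three, we identify the prolongation with an extremal eigenspace of the Casimir operator. Our analysis of this eigenspace follows the pattern of Kostant's theorem on abelian subalgebras \cite{Kos}. The use of plane partitions as highest weight vectors in the study of Kronecker coefficients is known from \cite{Man,Val,IMW}, and its analogue for plethysm from \cite{FI}.
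\end{remark}

We end with an outline. In \S\ref{sec:prol} we show that membership in the prolongation depends only on the contents of the partitions involved. In \S\ref{sec:segre} we solve the resulting equation for triple Segre products and prove Theorems~\ref{thm:main} and~\ref{thm:eq}. Theorems~\ref{thm:gr}, \ref{thm:cubic} and~\ref{thm:many} are proved in \S\ref{sec:more}.

\section{Prolongation and contents of partitions}\label{sec:prol}

From now on, $d=k+1$. We regard $S^dV\subset V^{\otimes d}$ as the space of symmetric $d$-linear forms on $V^*$, and write $\hat X\subset V^*$ for the cone over $X$. Fix a Hermitian inner product on $V$. Let $P$ be the orthogonal projection of $V\otimes V$ whose kernel is the annihilator of $\{x\otimes x\mid x\in\hat X\}$. Let $P_{ij}$ denote $P$ acting on the factors $i$ and $j$ of $V^{\otimes d}$, and set
\[
H=\sum_{1\le i<j\le d}P_{ij}.
\]

\begin{lemma}\label{lem:H}
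A form $f\in S^dV$ vanishes on $\sigma_k(X)$ if and only if $Hf=0$.
\end{lemma}

\begin{proof}
We first recall why $f$ vanishes on $\sigma_k(X)$ if and only if
\begin{equation}\label{eq:prol}
f(x,x,\cdot,\dots,\cdot)=0\quad\text{for all }x\in\hat X
\end{equation}
(see \cite[\S3]{LM04}). Expand the value of $f$ at $t_1x_1+\dots+t_kx_k$, where $x_i\in\hat X$. Since $d>k$, every term has a repeated argument, so (\ref{eq:prol}) is sufficient. Conversely, the coefficient of $t_1^2t_2\cdots t_k$ is a nonzero multiple of $f(x_1,x_1,x_2,\dots,x_k)$, and $\hat X$ spans $V^*$.

As $f$ is symmetric, (\ref{eq:prol}) says that $P_{ij}f=0$ for all $i<j$. This is equivalent to $Hf=0$, because $\langle Hf,f\rangle=\sum_{i<j}\|P_{ij}f\|^2$.
\end{proof}

In our cases we use inner products induced from $A,B,C$, or from $U$. The squares $x\otimes x$ span the Cartan square of $V^*$, so $P$ is the equivariant projection onto the Cartan square of $V$.

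The \emph{content} of a partition $\lambda$ is
\begin{equation}\label{eq:ct}
\ct(\lambda)=\sum_{(i,j)\in\lambda}(j-i)=\sum_i\binom{\lambda_i}{2}-\sum_i(i-1)\lambda_i .
\end{equation}
Note that $\ct(\lambda')=-\ct(\lambda)$. We use the following classical fact (see \cite[I.7, Example~7]{Mac}). The sum of all transpositions of $\fS_e$ acts on the irreducible representation $[\lambda]$ by the scalar $\ct(\lambda)$. By Schur--Weyl duality, it acts by the same scalar on the $S_\lambda U$-isotypic component of $U^{\otimes e}$.

\begin{proposition}\label{prop:ct}
In each of the following cases, $I(\sigma_k(X))_d$ is the sum of the full isotypic components of $S^dV$ whose types satisfy the stated equation.
\begin{enumerate}
\item[(a)] For the Segre variety, with $V=A\otimes B\otimes C$ and type $S_\lambda A\otimes S_\mu B\otimes S_\nu C$:
\[
\ct(\lambda')+\ct(\mu')+\ct(\nu')=\tbinom d2 .
\]
\item[(b)] For the Grassmannian, with $V=\Lambda^3U$ and type $S_\lambda U$: $\ \ct(\lambda')=3\binom d2+3d$.
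\item[(c)] For the Veronese variety, with $V=S^3U$ and type $S_\lambda U$: $\ \ct(\lambda')=\binom d2-3d$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:H}, it is enough to compute $Hf$ for a form $f\in S^dV$ of the given type.

(a) Write $V^{\otimes d}=A^{\otimes d}\otimes B^{\otimes d}\otimes C^{\otimes d}$. Let $\tau^A_{ij}$ be the transposition $(ij)$ acting on $A^{\otimes d}$ only, and define $\tau^B_{ij}$ and $\tau^C_{ij}$ likewise. The Cartan square is $S^2A\otimes S^2B\otimes S^2C$, so
\[
P_{ij}=\tfrac18(1+\tau^A_{ij})(1+\tau^B_{ij})(1+\tau^C_{ij}).
\]
Since $f$ is symmetric, $\tau^A_{ij}\tau^B_{ij}\tau^C_{ij}f=f$. Thus the product of any two of these commuting involutions acts on $f$ as the third one does, and
\[
P_{ij}f=\tfrac14(1+\tau^A_{ij}+\tau^B_{ij}+\tau^C_{ij})f .
\]
Summing over $i<j$ gives $4Hf=\bigl(\binom d2+\ct(\lambda)+\ct(\mu)+\ct(\nu)\bigr)f$.

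(b) Embed $V^{\otimes d}$ in $U^{\otimes3d}$, with the factors divided into $d$ blocks of three. Let $\Omega_{ij}$ be the sum of the nine transpositions between the blocks $i$ and $j$. Each of the $3d$ transpositions inside a block acts by $-1$, so
\[
\ct(\lambda)f=-3d\,f+\sum_{i<j}\Omega_{ij}f .
\]
We have $S^2V=S_{(2,2,2)}U\oplus S_{(2,1^4)}U$, where the first summand is the Cartan square. The contents are $-3$ and $-9$. By the case $d=2$ of the last formula, $\Omega_{12}$ acts on the two summands by $3$ and $-3$. Hence $\Omega_{ij}f=(6P_{ij}-3)f$ for any $d$, and $6Hf=\bigl(\ct(\lambda)+3d+3\binom d2\bigr)f$.

(c) Now the transpositions inside a block act by $1$, and $S^2V=S_{(6)}U\oplus S_{(4,2)}U$, with contents $15$ and $5$. In the same way, $\Omega_{ij}f=(10P_{ij}-1)f$ and $10Hf=\bigl(\ct(\lambda)-3d+\binom d2\bigr)f$.
\end{proof}

\begin{example}[Strassen's equations]
For $d=4$ and $\lambda=\mu=\nu=(2,1,1)$, each conjugate partition has content $2$, and $2+2+2=\binom42$. This gives the $27$ quartics vanishing on $\sigma_3(\PP^2\times\PP^2\times\PP^2)$. For $d=5$, $\lambda=(3,1,1)$ and $\mu=\nu=(2,1,1,1)$, we get $0+5+5=\binom52$. This type and its permutations give the $3\cdot36\cdot4\cdot4=1728$ quintics vanishing on $\sigma_4(\PP^3\times\PP^3\times\PP^3)$.
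\end{example}

Our negative results use restriction to smaller spaces. By a \emph{subformat} $X'\subset\PP(V'^*)$ of $X$, we mean the variety of the same kind obtained by replacing the factors of $V^*$, or the space $U^*$, by nonzero subspaces. Dropping a factor of a Segre product is the case of a one-dimensional subspace.

\begin{lemma}\label{lem:sub}
Suppose that $\sigma_k(X)$ is cut out set-theoretically in degree $k+1$. If $X'$ is a subformat and $\sigma_k(X')$ is proper, then $I(\sigma_k(X'))_{k+1}\ne0$.
\end{lemma}

\begin{proof}
Projections onto the chosen subspaces induce a projection $V^*\to V'^*$ which maps $\hat X$ into $\hat X'$. Hence $\sigma_k(X)\cap\PP(V'^*)=\sigma_k(X')$. Some equation of degree $k+1$ therefore has a nonzero restriction to $V'^*$.
\end{proof}

\section{Equations of $\sigma_k(\PP^{a-1}\times\PP^{b-1}\times\PP^{c-1})$}\label{sec:segre}

\subsection{The modules of extremal content}

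The multiplicity of $S_\lambda A\otimes S_\mu B\otimes S_\nu C$ in $S^dV$, when this module is nonzero, is the Kronecker coefficient
\[
g(\lambda,\mu,\nu)=\dim([\lambda]\otimes[\mu]\otimes[\nu])^{\fS_d}.
\]
We compute it for the triples selected by Proposition~\ref{prop:ct}(a).

\begin{proposition}\label{prop:kron}
Let $\lambda,\mu,\nu$ be partitions of $d$. The two conditions $g(\lambda,\mu,\nu)>0$ and $\ct(\lambda')+\ct(\mu')+\ct(\nu')=\binom d2$ hold together exactly in the following cases:
\begin{enumerate}
\item[(a)] one of the partitions is $(1^d)$, and the other two are conjugate to each other;
\item[(b)] $(\lambda,\mu,\nu)=(h(p),h(q),h(r))$ with $p+q+r=2k+3$ and $p,q,r\le k$.
\end{enumerate}
In these cases $g(\lambda,\mu,\nu)=1$.
\end{proposition}

\begin{proof}
Conjugating a partition tensors its representation with the sign. Therefore $g(\lambda,\mu,\nu)$ is the dimension of the space of highest weight vectors of weight $(\lambda',\mu',\nu')$ in
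\[
E=\Lambda^d(\CC^d\otimes\CC^d\otimes\CC^d).
\]
The space $E$ has a basis of weight vectors $e_\Pi=\bigwedge_{x\in\Pi}e_{x_1}\otimes e_{x_2}\otimes e_{x_3}$, indexed by the $d$-element subsets $\Pi\subset\{1,\dots,d\}^3$. The weight of $e_\Pi$ records the numbers of points of $\Pi$ in the slices of the cube, in each of the three directions.

Suppose that $e_\Pi$ has weight $(\lambda',\mu',\nu')$. For $j=0,1,2$, let $n_j$ be the number of unordered pairs of points of $\Pi$ which agree in exactly $j$ coordinates. Then $n_0+n_1+n_2=\binom d2$. Let $\delta$ be the number of pairs $(x,y)$ such that $x\in\Pi$, $y\notin\Pi$, and $y$ is a point of the cube obtained by lowering one coordinate of $x$. Counting agreements, and then counting all ways to lower one coordinate of a point of $\Pi$, we get
\[
\sum_i\left[\binom{\lambda'_i}2+\binom{\mu'_i}2+\binom{\nu'_i}2\right]=n_1+2n_2,
\qquad
\sum_i(i-1)(\lambda'_i+\mu'_i+\nu'_i)=n_2+\delta .
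\]
By (\ref{eq:ct}),
\begin{equation}\label{eq:count}
\ct(\lambda')+\ct(\mu')+\ct(\nu')=\tbinom d2-n_0-\delta .
\end{equation}

Call $\Pi$ \emph{admissible} if $n_0=\delta=0$. This means that $\Pi$ is closed under lowering coordinates and that any two of its points share a coordinate. If $\delta=0$, then all raising operators kill $e_\Pi$. By (\ref{eq:count}), a weight space satisfying the content equation is spanned by vectors $e_\Pi$ with $\Pi$ admissible, and so it consists of highest weight vectors. Conversely, each admissible set gives a highest weight vector whose weight satisfies the equation. Thus we only have to list the admissible sets and their weights.

Let $\Pi$ be admissible. If $(1,2,2)\in\Pi$, then $(2,1,1)\notin\Pi$, and hence $\Pi$ lies in the plane $x_1=1$. The same argument applies to $(2,1,2)$ and $(2,2,1)$. If $\Pi$ contains none of these three points, it lies in the union of the three axes through $(1,1,1)$. So there are two kinds of admissible sets.

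The first kind is a Young diagram in one of the planes $x_i=1$. Its weight consists of $(d)$ and a pair of conjugate partitions, which gives (a).

The second kind consists of $(1,1,1)$ and three arms along the axes, of positive lengths $l_1,l_2,l_3$ with sum $k$. Here $\lambda'=(d-l_1,1^{l_1})$, so $\lambda=h(d-l_1)$, and similarly for $\mu$ and $\nu$. This gives (b).

All sets of these two kinds are admissible, and they have distinct weights.
\end{proof}

\subsection{Pfaffian equations}

Put $W=A\oplus B\oplus C$, and regard $T\in A^*\otimes B^*\otimes C^*$ as an element of $\Lambda^3W^*$. Then (\ref{eq:M}) is the matrix of the contraction $\omega_u=\iota_uT\in\Lambda^2W^*$. Up to a constant, its principal Pfaffians of order $2k+2$ are the coordinates of $\omega_u^{k+1}$. Hence their span, as $u$ varies, is a $G$-submodule $Q_{k+1}\subset S^{k+1}V$.

\begin{lemma}\label{lem:pf}
The module $Q_{k+1}$ is contained in $I(\sigma_k(X))$. It contains a copy of $S_{h(p)}A\otimes S_{h(q)}B\otimes S_{h(r)}C$ whenever $p+q+r=2k+3$ and $p,q,r\le k$.
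\end{lemma}

\begin{proof}
If $T$ has rank one, then $\omega_u$ has rank at most $2$. So $\omega_u^{k+1}$ vanishes on $\sigma_k(X)$.

For the second claim, we may assume that $p\le a$, $q\le b$ and $r\le c$. Choose bases $\{\alpha_i\}$, $\{\beta_i\}$, $\{\gamma_i\}$ of $A$, $B$, $C$. Put $u=\alpha_1+\beta_1+\gamma_1$ and
\[
f(T)=(T\wedge\omega_u^k)(\alpha_1,\dots,\alpha_p,\beta_1,\dots,\beta_q,\gamma_1,\dots,\gamma_r).
\]
The upper unitriangular subgroup of $G$ fixes $u$ and the wedge product of the arguments, so it fixes $f$. In each monomial of $f$, each of $\alpha_2,\dots,\alpha_p$ occurs once, and the remaining $k+2-p$ vectors from $A$ equal $\alpha_1$. The analogous statements hold for $B$ and $C$. So $f$ has weight $(h(p),h(q),h(r))$.

We may replace the argument $\alpha_1$ by $u$ without changing $f$. Since $\iota_u(T\wedge\omega_u^k)=\omega_u^{k+1}$, this gives
\[
f(T)=\omega_u^{k+1}(\alpha_2,\dots,\alpha_p,\beta_1,\dots,\beta_q,\gamma_1,\dots,\gamma_r).
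\]
Thus $f\in Q_{k+1}$, and it remains to show that $f\neq0$.

Divide the $2k$ vectors $\alpha_2,\dots,\alpha_p,\beta_2,\dots,\beta_q,\gamma_2,\dots,\gamma_r$ into $d-p$ pairs of type $(\beta,\gamma)$, $d-q$ pairs of type $(\alpha,\gamma)$, and $d-r$ pairs of type $(\alpha,\beta)$. This is possible because $(d-q)+(d-r)=p-1$, and similarly for $q$ and $r$. Complete each pair to a triple by adding $\alpha_1$, $\beta_1$ or $\gamma_1$, respectively. Let $T$ take the value $1$ on these $k$ triples and on $(\alpha_1,\beta_1,\gamma_1)$, and $0$ on all other triples of basis vectors. In the relevant submatrix of $M_u(T)$, the nonzero entries are $\pm1$, and they occur exactly at the $k$ chosen pairs and at $(\beta_1,\gamma_1)$. These pairs form a perfect matching, so the Pfaffian is $\pm1$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:eq}}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
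By Propositions~\ref{prop:ct}(a) and~\ref{prop:kron}, the space $I(\sigma_k(X))_d$ is the sum of one copy of each module listed in Proposition~\ref{prop:kron}. By Cauchy's formula, the $d$-minors of the first flattening span
\[
\Lambda^dA\otimes\Lambda^d(B\otimes C)=\bigoplus_{|\mu|=d}\Lambda^dA\otimes S_\mu B\otimes S_{\mu'}C .
\]
So the modules in case (a) of Proposition~\ref{prop:kron} span $F_{k+1}$, and (\ref{eq:dec}) follows. The last assertion follows from Lemma~\ref{lem:pf}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
If $k<n$, then $F_{k+1}\ne0$ and $k\le3(n-1)/2$. If $k\ge n$, then $F_{k+1}=0$, and (\ref{eq:dec}) has a nonzero summand exactly when $2k+3\le3n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (i)$\Rightarrow$(ii) is clear.

The implication (iii)$\Rightarrow$(i) collects known results. The cases $k=1$ and $a=1$ are classical. Generation in degree $k+1$ is proved in \cite{LM04} for $k=2$, and in \cite[Theorems~1.1 and~1.3]{LW07} for $a=2$ and for $k=3$. If $k>(a-1)(b-1)$, then $\sigma_k(X)$ is the variety of $ab\times c$ matrices of rank at most $k$ \cite[Theorem~2.4]{CGG}, so the $(k+1)$-minors generate its ideal.

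For (ii)$\Rightarrow$(iii), assume that $k\ge4$, $a\ge3$ and $k\le(a-1)(b-1)$. By Theorem~\ref{thm:eq}, a subformat $X'$ with factors of vector space dimensions $x,y,z$ satisfies $I(\sigma_k(X'))_{k+1}=0$ if
\begin{equation}\label{eq:none}
x,y,z\le k\quad\text{and}\quad x+y+z\le2k+2 .
\end{equation}
By Lemma~\ref{lem:sub}, it suffices to find such a subformat with $\sigma_k(X')$ proper. By counting parameters, $\sigma_k(X')$ is proper whenever
\begin{equation}\label{eq:dim}
xyz>k(x+y+z-2).
\end{equation}
Put $\bar a=\min\{a,k\}$, $\bar b=\min\{b,k\}$ and $\bar c=\min\{c,k\}$. All three are at least $3$.

\emph{Case 1: $\bar a+\bar b+\bar c\ge2k+2$.} As $2k+2>9$, there is a subformat with $3\le x\le y\le z\le k$ and $x+y+z=2k+2$. It has $x<k$, because $3k>2k+2$. From $(k-y)(k-z)\ge0$ we get $yz\ge k(k+2-x)$. Hence
\[
xyz\ \ge\ kx(k+2-x)\ =\ 2k^2+k(x-2)(k-x)\ >\ 2k^2,
\]
which is (\ref{eq:dim}).

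\emph{Case 2: $\bar a+\bar b+\bar c<2k+2$ and $c\le k$.} Then $X$ itself satisfies (\ref{eq:none}), and $\sigma_k(X)$ is proper by hypothesis.

\emph{Case 3: $\bar a+\bar b+\bar c<2k+2$ and $c>k$.} Then $\bar c=k$ and $\bar b<k$, so $\bar a=a$ and $\bar b=b$. The subformat $(a,b,k)$ satisfies (\ref{eq:none}). For it, (\ref{eq:dim}) reads $ab>a+b+k-2$, which is our assumption $k\le(a-1)(b-1)$.
\end{proof}

\section{More homogeneous varieties}\label{sec:more}

In the next two subsections we use the duality for plethysm \cite[I.8, Example~1]{Mac}. If $S_\lambda U\neq0$, its multiplicities in $S^d(\Lambda^3U)$ and in $S^d(S^3U)$ equal the multiplicities of $S_{\lambda'}\CC^{3d}$ in $\Lambda^d(S^3\CC^{3d})$ and in $\Lambda^d(\Lambda^3\CC^{3d})$, respectively.

\subsection{Grassmannians of $3$-planes}

\begin{proof}[Proof of Theorem~\ref{thm:gr}]
A weight basis of $\Lambda^d(S^3\CC^{3d})$ is indexed by the sets $\Pi$ of $d$ cubic monomials in variables $t_1,\dots,t_{3d}$. We identify a monomial with its exponent vector $e$. Suppose that the weight $\kappa=\sum_{e\in\Pi}e$ is a partition. By (\ref{eq:ct}),
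\[
\ct(\kappa)-3\tbinom d2=\sum_{\{e,e'\}}(e\cdot e'-3)+\sum_{e\in\Pi}w(e),
\qquad
w(e)=\sum_i\tbinom{e_i}2-\sum_i(i-1)e_i ,
\]
where the first sum is over the unordered pairs of distinct elements of $\Pi$.

The term $e\cdot e'-3$ is positive in only three situations. It equals $3$ for $\{t_i^3,t_i^2t_j\}$, and it equals $1$ for $\{t_i^2t_j,t_i^2t_l\}$ and for $\{t_i^2t_j,t_it_j^2\}$, where $i,j,l$ are distinct. Assign each positive term to the member of the pair with the larger value of $\sum_i ie_i$. Let $s(e)$ be the total assigned to $e$. We obtain the following bounds.
\[
\begin{array}{l|l|l|l}
e&w(e)&s(e)\le&w(e)+s(e)\le\\ \hline
t_i^3&6-3i&3i-3&3\\
t_i^2t_j,\ i<j&4-2i-j&j+1&5-2i\\
t_i^2t_j,\ i>j&4-2i-j&j&4-2i\\
t_it_jt_l,\ i<j<l&3-i-j-l&0&-3
\end{array}
\]
Hence $\ct(\kappa)\le3\binom d2+3d$, and equality requires $w(e)+s(e)=3$ for every $e\in\Pi$.

Suppose that equality holds. Then the last two rows do not occur. A monomial $t_i^3\in\Pi$ with $i>1$ would force $t_i^2t_1\in\Pi$, which belongs to the third row. So $\Pi$ consists of monomials $t_1^2t_j$ with $j\ge1$. For each of them, all $t_1^2t_l$ with $l<j$ must also lie in $\Pi$. Thus $\Pi=\{t_1^2t_j\mid1\le j\le d\}$. This set does attain equality, and it gives a highest weight vector of weight $(2d+1,1^{d-1})=(d,1^{2d})'$. The first assertion now follows from Proposition~\ref{prop:ct}(b).

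For $k=1$ the ideal is generated by the Pl\"ucker quadrics, and for $k=2$ it is generated by cubics \cite{LW09}. Let $k\ge3$, with $\sigma_k(X)$ proper. If $n\le2k+2$, there is no equation of degree $k+1$. Otherwise, apply Lemma~\ref{lem:sub} to $\Gr(3,2k+2)$. Its $k$-secant variety is proper, since the cone over $\Gr(3,2k+2)$ has dimension $6k-2$ and
\[
\tbinom{2k+2}3-k(6k-2)=\tfrac43k(k-1)(k-2)>0. \qedhere
\]
\end{proof}

\subsection{Cubic Veronese varieties}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
(a) A weight basis $\{e_\Pi\}$ of $\Lambda^d(\Lambda^3\CC^{3d})$ is indexed by the families $\Pi$ of $d$ three-element subsets of $\{1,\dots,3d\}$. Suppose that the weight $\kappa$ of $e_\Pi$ is a partition. Let $n_j$ be the number of unordered pairs of members with exactly $j$ common elements. Then $\sum_i\binom{\kappa_i}2=n_1+2n_2$.

There are $i+j+l-6$ ways to replace one element of a set $\{i,j,l\}$ by a smaller positive integer outside it. Among all such replacements in members of $\Pi$, exactly $n_2$ give members of $\Pi$. Let $\delta$ be the number of the others. Then $\sum_i(i-1)\kappa_i=3d+n_2+\delta$, and so
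\[
\ct(\kappa)=\tbinom d2-3d-n_0-\delta .
\]
Therefore $\kappa=\lambda'$ satisfies the equation of Proposition~\ref{prop:ct}(c) if and only if $\Pi$ is intersecting and shifted. In that case $e_\Pi$ is a highest weight vector. As in Proposition~\ref{prop:kron}, the multiplicity of such a weight is the number of these families having that weight.

(b) We write $ijl$ for $\{i,j,l\}$. The module $S_{\kappa(\Pi)'}U$ is nonzero if and only if $\kappa_1\le n$. Let $\Pi$ be shifted and intersecting, and let $t=d-\kappa_1$ be the number of members not containing $1$.

If $245\notin\Pi$, these $t$ members all have the form $23l$. Shifting shows that $\Pi$ contains $123$ and the corresponding sets $12l$ and $13l$. So $\kappa_1\ge2t+1$, and $d\le(3\kappa_1-1)/2$.

If $245\in\Pi$, then $145\in\Pi$, and so $\kappa_1\ge6$. Also $136\notin\Pi$, hence $236\notin\Pi$. It follows that the members not containing $1$ lie in $\{2,3,4,5\}$, and $t\le4$. If $t=4$, then $345\in\Pi$ and $126\notin\Pi$, so $\Pi$ consists of all ten triples in $\{1,\dots,5\}$, and $\kappa_1=6$. If $t\le3$, then $d\le\kappa_1+3$.

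In every case, $\kappa_1\le n$ implies $d\le(3n-1)/2$ when $n\ne6$, and $d\le10$ when $n=6$.

These bounds are attained. For $n=6$, take all triples in $\{1,\dots,5\}$. Otherwise put $t=\lfloor(n-1)/2\rfloor$, and take $123$ together with $12l$, $13l$, $23l$ for $4\le l\le t+3$. If $n$ is even, add $\{1,2,t+4\}$. This family has $\kappa_1=n$ and $\lfloor(3n-1)/2\rfloor$ members. All smaller values of $d$ are obtained by repeatedly removing a member with the largest sum.

(c) We apply Lemma~\ref{lem:sub}, replacing $n$ by the least value for which $\sigma_k(v_3(\PP^{n-1}))$ is proper. By the Alexander--Hirschowitz theorem \cite{AH}, general cubics in $4$, $5$ and $6$ variables have ranks $5$, $8$ and $10$.

If $k=7$, then $n=5$, and there is no equation of degree $8$ by (b). If $k=9$, then $n=6$ and the secant variety has codimension at least $2$. By (a) and the proof of (b), its equations of degree $10$ form the one-dimensional space $S_{(5^6)}\CC^6$, so they cannot cut it out. The proof of Lemma~\ref{lem:sub} shows that the same then holds for every $n\ge6$.

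If $k\ge10$, then $n\ge7$. The minimality of $n$ gives $k(n-1)\ge\binom{n+1}3$. Hence $k\ge n(n+1)/6>3(n-1)/2$, and (b) applies again.
\end{proof}

\begin{example}
The four triples in $\{1,2,3,4\}$ give $S_{(4,4,4)}U$, the module of the Aronhold invariant. Adding $125$ gives $\kappa=(4,4,3,3,1)$ and the module $S_{(5,4,4,2)}U$. For $n=4$, this is the space of $36$ quintics vanishing on $\sigma_4(v_3(\PP^3))$. This space and the single equation of degree $10$ of $\sigma_9(v_3(\PP^5))$ agree with the weight space computations of Furukawa and Han \cite{FH}.
\end{example}

\subsection{Segre products with more factors}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
(a) Let $V=A_1\otimes\dots\otimes A_m$, and let $f\in I(\sigma_k(X))_d$ have norm $1$. Put $A_J=\bigotimes_{s\in J}A_s$, and let $\tau^J_{ij}$ be the transposition $(ij)$ acting on $A_J^{\otimes d}$ only. Then $P_{ij}=2^{-m}\sum_J\tau^J_{ij}$. By Lemma~\ref{lem:H},
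\begin{equation}\label{eq:sumJ}
\sum_J\langle Z_Jf,f\rangle=0,\qquad\text{where } Z_J=\sum_{i<j}\tau^J_{ij}.
\end{equation}
The operator $Z_J$ is self-adjoint. Its eigenvalues are contents of partitions of $d$ with at most $\dim A_J$ rows. If $\lambda$ has at most $N$ rows, the inequalities of Cauchy--Schwarz and Chebyshev give
\[
2\ct(\lambda)=\sum_{i=1}^N\lambda_i^2-\sum_{i=1}^N(2i-1)\lambda_i\ \ge\ \frac{d^2}N-dN .
\]
Since $f$ is symmetric, $Z_Jf$ does not change when $J$ is replaced by its complement. Thus $2\langle Z_Jf,f\rangle\ge d^2/N_J-dN_J$, and (\ref{eq:sumJ}) gives (a).

(b) Suppose that $\sigma_k((\PP^{n-1})^m)$ is proper and cut out in degree $k+1$. Decrease $m$ and $n$ as long as possible, keeping $m\ge3$ and keeping the secant variety proper. Then $n\ge2$, and by Lemma~\ref{lem:sub} there is still a nonzero equation of degree $k+1$. We have $N_J\le n^{m/2}$ and $\sum_JN_J^{-1}\ge(1+1/n)^m$. So (a) yields
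\begin{equation}\label{eq:theta}
k<(n\theta)^m,\qquad\theta=\frac{2\sqrt n}{n+1}<1 .
\end{equation}
It suffices to show that only finitely many pairs $(m,n)$ can occur.

Let $n\le4$ and $m>3$. The secant variety for $m-1$ factors fills its ambient space, so $n^{m-1}\le kmn$. With (\ref{eq:theta}), this gives $1<16m\theta^m$, which bounds $m$.

Let $n\ge5$. The secant variety for $(\PP^{n-2})^m$ fills its ambient space, so $(n-1)^m\le kmn$. Hence $1<mn\eta^m$, where $\eta=2n^{3/2}/(n^2-1)$. For $n\ge5$ we have $\eta\le0.94$ and $\eta\le3/\sqrt n$. Therefore $\sqrt n<27m\,(0.94)^{m-3}$, which bounds both $m$ and $n$.
\end{proof}

\end{document}
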